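\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZZ}{\mathcal{Z}}

\title{On additive doubling and energy: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Katz and Koester proved that if a finite subset $A$ of an abelian group has $|A-A|=K|A|$, then a
polynomially large subset of $A-A$ has normalized additive energy at least $K^{-36/37-o(1)}$. We give a
short proof with no division into cases and no dyadic pigeonholing. It produces a subset of size at
least $|A|/(2K)$ and energy at least $\frac12K^{-9/10}$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $A$ be a finite nonempty subset of an abelian group, and suppose that
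$$|A-A|=K|A|.$$
By the Cauchy-Schwarz inequality, the normalized additive energy $E(A)$ is at least $1/K$. This can
be the true order of magnitude, as it is for a random subset of density $1/K$ in a large finite
group. In that example, however, $A-A$ is the whole group and has energy $1$.

Katz and Koester \cite{KK} showed that some gain of this kind is always available: there is a set
$A'\subset A-A$ with $|A'|\geq K^{-C}|A|$ and
$$E(A')\geq c_\delta K^{-1+\epsilon-\delta}\qquad\text{for every }\delta>0,$$
where $\epsilon=\frac1{37}$, the constant $C$ is absolute, and $c_\delta>0$ depends only on $\delta$.
Their motivation was the polynomial Freiman-Ruzsa conjecture. Gowers, Green, Manners and Tao
\cite{GGMT} have since proved that conjecture in groups of bounded torsion, but the theorem of
\cite{KK} needs no assumption on the group.

The proof in \cite{KK} studies the sets $A[s]=A\cap(A+s)$. It splits into two cases according to the
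typical size of $A[s]-A$, and when these sets are small it constructs $A'$ by several rounds of dyadic
pigeonholing. Schoen and Shkredov \cite[Theorem 61]{SS} gave a streamlined version, with
$\epsilon=\frac1{22}$, which retains both the two cases and the pigeonholing.

We show that the difficult case can be avoided. The basic tool of \cite{KK}, now called the
Katz-Koester inclusion, says that the sizes of the sets $A[s]-A$ bound the energy of $A-A$ from
below. But $A[s]-A$ is itself a set of differences, so the same inclusion can be applied to it, this
time cutting down the other copy of $A$. If all the energies involved are small, this forces
$A[s]-A$ to be large for every popular difference $s$. The theorem follows, with
$\epsilon=\frac1{10}$ and $C=2$.

The ingredients are known, and we reprove them in Section 2. The inclusion and the use of the sets
$A[s]$ and of popular differences come from \cite{KK}. Cauchy-Schwarz estimates for
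$|A[s]-A[t]|$ appear in \cite{SS}. Shakan and Shkredov \cite[Section 4]{ShSh} apply the inclusion to
$A[s]-A[t]$ in both variables, in work on the sum-product problem; they sum the sizes of these sets and
compare the result with a fourth moment energy. Our step is to fix $s$ and sum the \emph{squares} of
the sizes over $t$. That sum is controlled by the ordinary energy of $A-A[s]$, a set which is itself a
candidate for $A'$.

\section{Preliminary Lemmas}

Throughout, $X$ and $Y$ are finite nonempty subsets of an abelian group $\ZZZ$. As in \cite{KK}, we
write
$$X[t]=X\cap(X+t),\qquad E(X)=|X|^{-3}\sum_{t\in\ZZZ}|X[t]|^2.$$
Since $|X[t]|$ counts the pairs $(x,x')\in X^2$ with $x-x'=t$, the set $X[t]$ is empty unless
$t\in X-X$, and $\sum_t|X[t]|=|X|^2$.

The first lemma is a standard consequence of the Cauchy-Schwarz inequality; see
\cite[Section 2.3]{TV}.

\begin{lemma}\label{CS}
We have
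$$|X-Y|^2\geq\frac{|X||Y|}{E(X)E(Y)}.$$
\end{lemma}

\noindent{\it Proof.}
Let $Q$ count the solutions of $x-y=x'-y'$ with $x,x'\in X$ and $y,y'\in Y$. Rewriting the equation
as $x-x'=y-y'$ and using Cauchy-Schwarz twice, we get
$$\frac{|X|^2|Y|^2}{|X-Y|}\leq Q=\sum_t|X[t]||Y[t]|\leq\big(E(X)|X|^3\,E(Y)|Y|^3\big)^{1/2}.$$
Now square and rearrange. \qed

\vskip.125in

The second lemma is the Katz-Koester inclusion, summed over all shifts.

\begin{lemma}\label{Inclusion}
We have
$$\sum_{t\in\ZZZ}|X[t]-Y|^2\leq E(X-Y)\,|X-Y|^3.$$
\end{lemma}

\noindent{\it Proof.}
The set $X[t]-Y$ lies in both $X-Y$ and $X+t-Y$, and hence in $(X-Y)[t]$. Square the cardinalities
and sum over $t$. \qed

\section{Main result}

\begin{theorem}\label{Main}
Let $A$ be a finite nonempty subset of an abelian group with $|A-A|=K|A|$. Then some
$A'\subset A-A$ satisfies
$$|A'|\geq\frac{|A|}{2K}\qquad\text{and}\qquad E(A')\geq\frac{1}{2K^{9/10}}.$$
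\end{theorem}

This contains the theorem of \cite{KK}, with $C=2$ and with $\epsilon=\frac1{10}$ in place of
$\frac1{37}$. Indeed, if $K\geq2$ then $|A|/(2K)\geq K^{-2}|A|$. If $K<2$, any translate of $A$
inside $A-A$ will do, because Lemma \ref{CS} gives $E(A)\geq1/K>1/2$.

\vskip.125in

We prove the theorem by estimating $|A-A[s]|$ from below and from above, using Lemma
\ref{Inclusion} each time.

Put $n=|A|$. After a translation we may assume that $0\in A$, so that $A\subset A-A$. Define
$$\kappa=\max\Big\{E(B): B\subset A-A,\ |B|\geq\frac n{2K}\Big\},\qquad
P=\Big\{s:|A[s]|\geq\frac n{2K}\Big\}.$$
We must show that $\kappa\geq\frac12K^{-9/10}$. The sets $A$ and $A-A$, and the sets $A[s]$ and
$A-A[s]$ for $s\in P$, all lie in $A-A$ and have at least $n/(2K)$ elements. So each of them has
energy at most $\kappa$. The differences outside $P$ contribute at most $Kn\cdot n/(2K)$ to
$\sum_s|A[s]|=n^2$, and therefore
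\begin{equation}\label{Popular}
\sum_{s\in P}|A[s]|\geq\frac{n^2}2.
\end{equation}

\begin{lemma}\label{Lower}
For every $s\in P$,
$$|A[s]|\leq\frac{2\kappa^3}{n^2}\,|A-A[s]|^3.$$
\end{lemma}

\noindent{\it Proof.}
Apply Lemma \ref{Inclusion} with $X=A$ and $Y=A[s]$, then Lemma \ref{CS}, and then \eqref{Popular}:
$$\kappa\,|A-A[s]|^3\geq\sum_{t\in P}|A[t]-A[s]|^2
\geq\sum_{t\in P}\frac{|A[t]||A[s]|}{\kappa^2}\geq\frac{n^2|A[s]|}{2\kappa^2}.$$
\qed

\vskip.125in

\noindent{\it Proof of Theorem \ref{Main}.}
Since $|A-A[s]|=|A[s]-A|$, Lemma \ref{Inclusion} with $X=Y=A$ gives
$$\sum_{s\in P}|A-A[s]|^2\leq\kappa K^3n^3.$$
Also $\sum_s|A[s]|^2=E(A)n^3\leq\kappa n^3$. In \eqref{Popular}, write $|A[s]|$ as
$|A[s]|^{1/2}|A[s]|^{1/2}$ and bound one factor by Lemma \ref{Lower}. H\"older's inequality with
exponents $4$ and $4/3$ then yields
\begin{align*}
\frac{n^2}2
&\leq\frac{\sqrt2\,\kappa^{3/2}}{n}\sum_{s\in P}|A[s]|^{1/2}\,|A-A[s]|^{3/2}\\
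&\leq\frac{\sqrt2\,\kappa^{3/2}}{n}\,(\kappa n^3)^{1/4}(\kappa K^3n^3)^{3/4}
=\sqrt2\,\kappa^{5/2}K^{9/4}n^2.
\end{align*}
Hence $\kappa\geq2^{-3/5}K^{-9/10}\geq\frac12K^{-9/10}$, and we take $A'$ to be a set attaining the
maximum $\kappa$. \qed

\begin{thebibliography}{9}

\bibitem{GGMT} W. T. Gowers, B. Green, F. Manners and T. Tao,
\emph{Marton's conjecture in abelian groups with bounded torsion}, arXiv:2404.02244.

\bibitem{KK} N. H. Katz and P. Koester, \emph{On additive doubling and energy},
SIAM J. Discrete Math. \textbf{24} (2010), 1684--1693; arXiv:0802.4371.

\bibitem{SS} T. Schoen and I. D. Shkredov, \emph{Higher moments of convolutions},
J. Number Theory \textbf{133} (2013), 1693--1737. Numbering follows arXiv:1110.2986.

\bibitem{ShSh} G. Shakan and I. D. Shkredov,
\emph{Breaking the $6/5$ threshold for sums and products modulo a prime}, arXiv:1806.07091.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

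\end{thebibliography}

\end{document}
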